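# A short proof of the Carlet–Gong–Tan theorem on image sets of quadratic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlet, Gong and Tan proved that the nonzero values of a quadratic function $G(x^{p^t+1})$ on $\mathbb F_{p^n}$, with $G$ injective on $(p^t+1)$-th powers, form a partial difference set. We give a short elementary proof of the full theorem. The Walsh coefficients are neither evaluated nor counted. One congruence shows that the error matrix in the equation of a strongly regular graph is positive semidefinite. Its diagonal is zero, so it vanishes.

## 1. The theorem and earlier proofs

Let $D$ be a subset of an abelian group of order $v$, with $0\notin D$. Put
$$N(c)=\#\{(a,b)\in D\times D: a-b=c\}.$$
Then $D$ is a $(v,|D|,\lambda,\mu)$ *partial difference set* (PDS) if $N(c)=\lambda$ for $c\in D$ and $N(c)=\mu$ for all other $c\ne0$. It is a $(v,|D|,\lambda)$ *difference set* if $\lambda=\mu$. It is *regular* if $D=-D$, and then its Cayley graph is strongly regular.

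From now on $p$ is a prime, $V=\mathbb F_{p^n}$ and $v=p^n$. If $F\colon V\to V$ is quadratic (of algebraic degree at most 2) and $F(0)=0$, then
$$B(x,y)=F(x+y)-F(x)-F(y)$$
is $\mathbb F_p$-bilinear. This is all we use about quadratic functions.

**Theorem 1** (Carlet, Gong and Tan [1, Theorem 2]). *Let $F(x)=G(x^d)$ be a quadratic function on $V$ with $F(0)=0$, where $\gcd(d,v-1)=q+1$, $q=p^t$, and $G$ is injective on $\{x^d:x\in V\}$. Let $D=F(V)\setminus\{0\}$.*

*(i) Let $t=0$ and let $p$ be odd. If $v\equiv3\pmod4$, then $D$ is a $(v,\frac{v-1}2,\frac{v-3}4)$ difference set. If $v\equiv1\pmod 4$, then $D$ is a regular $(v,\frac{v-1}2,\frac{v-5}4,\frac{v-1}4)$ PDS.*

*(ii) Let $t>0$ and $n=2kt$, and put $s=(-q)^k=(-1)^kp^{n/2}$. Then $D$ is a regular PDS with parameters*
$$\left(v,\ \frac{v-1}{q+1},\ \frac{v-3q-2-q^2s+qs}{(q+1)^2},\ \frac{v-s+qs-q}{(q+1)^2}\right).$$

The statement in [1] leaves the normalisation $F^{-1}(0)=\{0\}$ implicit, and we have made it explicit. It is used in the first displayed formula of the proof there, and it cannot be dropped: both $x^2+1$ on $\mathbb F_7$ and $x^3+x^6$ on $\mathbb F_{16}$ give $|D|=4$, the wrong size.

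### Previous work

Part (i) is due to Weng, Qiu, Wang and Xiang [2], who proved it for all 2-to-1 planar functions. The substance of the theorem is part (ii). The proofs known to me study the Walsh coefficients
$$W_\chi=\sum_{x\in V}\chi(F(x)),$$
where $\chi$ is an additive character of $V$.

The proof in [1] first computes $\gcd(p^t+1,p^j\pm1)$, finds the monomials that can occur in $F$, and shows that certain radicals have even dimension. It then lists the possible magnitudes and signs of $W_\chi$ and introduces the number $N_i$ of characters of each magnitude. Two moment equations eliminate all but two of the $N_i$. The character criterion for a PDS finishes the proof, in two cases according to the parity of $k$.

The Walsh spectrum was later determined for plateaued functions with the same fibre sizes. Carlet [3] treated the binary 3-to-1 case, and Kölsch, Kriepke and Kyureghyan [4] treated characteristic 2 more generally. Kölsch and Polujan [5, Lemma 5.1 and Theorem 5.2] treated every characteristic. Their theorem, followed by the character criterion, is the shortest earlier route to all of (ii) that I know. It proves that $W_\chi$ is an integer by using cyclotomic fields, and then also lists the possible values and solves for their multiplicities $N_i$.

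### What is new

The contribution is a simpler proof of (ii). We show that the only fact needed about $W_\chi$ is that it is an integer multiple of $s$, and we prove this directly from bilinearity. The PDS equation then follows at once, with its parameters.

The proof has no list of possible Walsh values, no determination of signs, no multiplicities or equations to solve, and no case distinction on $k$. It uses no Gauss sums, cyclotomic fields, classification of forms or cited PDS criterion. Its prerequisites are linear algebra, orthogonality of characters and basic facts on finite fields. Section 2 is the entire proof. Section 3, which is not needed for Theorem 1, shows that the same method also gives the more general theorem of [5].

Several underlying ideas are known. The relation $W_\chi=1+(q+1)\chi(D)$ and the squaring of $W_\chi$ appear in [1]. Combining divisibility with positivity is classical in coding theory (see for example [6]), and the vanishing trace below packages the moment identities of [1, 4, 5] into one line. Step 1 below reflects the Hermitian nature of these functions; compare [7] for $q=2$. I claim no novelty for the count in part (i), which to my recollection is essentially that of [2].

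## 2. Proof of Theorem 1

Write $\chi(D)=\sum_{a\in D}\chi(a)$. Let $[P]$ be $1$ if $P$ holds and $0$ otherwise.

**Lemma.** *Let $r,s$ be integers, of either sign. In an abelian group of order $s^2$, let $D=-D$ be a set of $r(s+1)$ nonzero elements. Suppose that $\chi(D)\in r+s\mathbb Z$ for every nontrivial character $\chi$. Then $D$ is a PDS with*
$$\lambda=r^2+3r-s,\qquad \mu=r^2+r .$$

*Proof.* Let $A$ be the matrix with entries $A_{xy}=[y-x\in D]$, let $J$ be the all-ones matrix, and put
$$M=(A-rI)\bigl(A-(r-s)I\bigr)-r(r+1)J .$$
The characters form a common eigenbasis of $A$ and $J$, with $A\chi=\chi(D)\chi$. On the trivial character, $M$ has eigenvalue
$$rs\cdot(r+1)s-r(r+1)s^2=0 .$$
On any other character, $J\chi=0$ and $\chi(D)=r+js$ for an integer $j$. So $M$ has eigenvalue $j(j+1)s^2\ge0$.

Since $D=-D$, every diagonal entry of $A^2$ is $|D|$. Hence every diagonal entry of $M$ is
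$$r(s+1)+r(r-s)-r(r+1)=0 .$$
Thus $M$ is diagonalisable, with nonnegative eigenvalues and trace zero, so $M=0$. For $c\neq0$, the $(0,c)$ entry of this equation reads
$$N(c)=(2r-s)[c\in D]+r(r+1).\qquad\square$$

Now let $F$ be as in Theorem 1. Let $U=\{u\in V:u^{q+1}=1\}$, a group of order $q+1$. The hypotheses on $d$ and $G$ say that
$$F(y)=F(x)\iff y\in Ux. \tag{1}$$
So $0$ has one preimage, each element of $D$ has $q+1$ preimages, and $|D|=(v-1)/(q+1)$.

For $h\in V$, the map
$$\Delta_h(x)=F(x+h)-F(x)=B(x,h)+F(h)$$
is $\mathbb F_p$-affine. By (1),
$$\text{for }h\neq0,\ \ \Delta_h\text{ has exactly }q\text{ zeros, namely } h/(u-1)\text{ for }u\in U\setminus\{1\}. \tag{2}$$

### Part (i)

Here $q=1$, so by (2) each $\Delta_h$ with $h\ne0$ is a bijection. For $c\ne0$, the equation $F(y)-F(x)=c$ therefore has exactly $v-1$ solutions, one for each nonzero value of $y-x$. Counting separately those with $xy\neq0$, with $x=0$ and with $y=0$ gives
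$$4N(c)+2[c\in D]+2[-c\in D]=v-1 .$$

If $v\equiv3\pmod4$, exactly one of $\pm c$ lies in $D$, and $N(c)=(v-3)/4$. If $v\equiv1\pmod4$, both or neither lie in $D$, and $N(c)$ is $(v-5)/4$ or $(v-1)/4$ respectively. $\square$

### Part (ii)

Since $s=(-q)^k\equiv1\pmod{q+1}$, we can write $s=1+(q+1)r$ with $r\in\mathbb Z$. Then $v=s^2$ and $|D|=r(s+1)$. We check the other hypotheses of the Lemma.

**Step 1: $cD=D$ for all $c\in\mathbb F_p^*$.**

This is trivial for $p=2$, so let $p$ be odd. As $2t\mid n$, we have $U\subseteq\mathbb F_{q^2}\subseteq V$. Consider the elements $\alpha\in\mathbb F_{q^2}$ such that
$$B(\alpha x,y)=B(x,\alpha^qy)\quad\text{for all }x,y\in V .$$
They include every $u\in U$, because $B(ux,uy)=B(x,y)$ by (1) and $u^q=u^{-1}$. They are closed under sums and products. So they form a subfield with more than $q$ elements, which must be all of $\mathbb F_{q^2}$.

Since $-1\in U$, we have $B(x,x)=-B(x,-x)=F(x)+F(-x)=2F(x)$. The norm $\mathbb F_{q^2}\to\mathbb F_q$ is onto, so $c=\alpha^{q+1}$ for some $\alpha\in\mathbb F_{q^2}$. Then
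$$2F(\alpha x)=B(\alpha x,\alpha x)=B(x,cx)=2cF(x),$$
which proves Step 1.

In particular $D=-D$. Also $\chi(D)\in\mathbb Z$ for every $\chi$, because $D$ is a disjoint union of sets $\mathbb F_p^*a$, and $\chi$ sums to $p-1$ or $-1$ on each of them.

**Step 2: $\chi(D)\equiv r\pmod s$.**

By (1), $W_\chi=1+(q+1)\chi(D)$, which is an integer. Hence
$$W_\chi^2=W_\chi\overline{W_\chi}=\sum_{h\in V}\ \sum_{x\in V}\chi(\Delta_h(x)).$$
Each $\Delta_h$ is affine and has a zero, by (2) or because $h=0$. So it becomes linear after a translation of $x$, and each inner sum is $0$ or $v$. Thus $s^2\mid W_\chi^2$, and so $s$ divides
$$W_\chi-s=(q+1)(\chi(D)-r).$$
Since $s$ is coprime to $q+1$, this proves Step 2.

The Lemma now shows that $D$ is a regular PDS. Substituting $r=(s-1)/(q+1)$ gives
$$(q+1)^2\lambda=(s-1)^2+3(q+1)(s-1)-(q+1)^2s=v-3q-2-q^2s+qs,$$
$$(q+1)^2\mu=(s-1)(s+q)=v-s+qs-q .$$
This completes the proof of Theorem 1. $\blacksquare$

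For example, $q=2$ and $n=8$ give $s=16$ and $r=5$. These are the $(256,85,24,30)$ graphs of [1].

## 3. Complement: plateaued functions

The Lemma also replaces the multiplicity analysis in the general setting of [5]. The hypothesis on $|W_\chi|$ below holds by definition for every plateaued function. In this generality we need, as [5] does, some cyclotomic arithmetic to prove integrality.

**Theorem 2** (compare [5, Theorem 5.2]). *Let $F\colon V\to V$ satisfy $F^{-1}(0)=\{0\}$, and let every other nonempty fibre have the same size $e\ge3$. Suppose that*
$$|W_\chi|^2\in\{0\}\cup\{p^j:j\ge n\}\quad\text{for every }\chi .$$
*Then $e=q+1$, where $q=p^t$ and $n=2kt$ for positive integers $t,k$. The set $D=F(V)\setminus\{0\}$ is a regular PDS with the parameters of Theorem 1(ii). Among the nontrivial characters, exactly $(v-1)/e$ have $W_\chi=-qs$ and the others have $W_\chi=s$, where $s=(-q)^k$.*

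*Proof.* **Integrality.** Let $R=\mathbb Z[\zeta]$, where $\zeta$ is a primitive $p$-th root of unity. Write $W=W_\chi=1+e\chi(D)$. All Galois conjugates of $W$ are congruent to $1$ modulo $eR$. In particular $W\ne0$, so $W\overline W=p^j$ with $j\ge n$.

The ring $R$ has only one prime ideal above $p$. Hence $W$ and $\overline W$ generate the same ideal, and $\eta=W/\overline W$ lies in $R$. Moreover $\eta\equiv\eta\overline W=W\equiv1\pmod{eR}$. All conjugates of $\eta$ have modulus 1, because the Galois group is abelian. So all conjugates of the algebraic integer $(\eta-1)/e$ have modulus at most $2/e<1$. Its norm must be zero, which gives $\eta=1$ and $W^2=p^j$.

If $W$ were irrational, then $-W$ would be a conjugate of $W$, forcing $e\mid2$. Hence $W$ and $\chi(D)$ are rational integers. Since every $\chi(D)$ is real, Fourier inversion gives $D=-D$.

**Applying the Lemma.** By orthogonality,
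$$\sum_{\chi\ne1}W_\chi=v\,|F^{-1}(0)|-v=0. \tag{3}$$
So some $W_\chi$ is negative, say $W_\chi=-p^i$, and then $p^i\equiv-1\pmod e$. As $e\geq3$, it follows that $p$ has even order $2t$ modulo $e$ and that $p^t\equiv-1\pmod e$. Since $e\mid p^n-1$, we have $n=2kt$.

Put $s=(-p^t)^k=1+er$, with $r\in\mathbb Z$. Then $v=s^2$ and $|D|=r(s+1)$. Since $s^2\mid W_\chi^2$, the integer $s$ divides $W_\chi-s=e(\chi(D)-r)$. So $\chi(D)\equiv r\pmod s$, and the Lemma applies.

The equation $M=0$ in its proof shows that $\chi(D)\in\{r,r-s\}$ for $\chi\neq1$, that is, $W_\chi\in\{s,(1-e)s\}$. By (3), the second value occurs exactly $(v-1)/e$ times. In particular it occurs, so $e-1=p^\tau$ for some $\tau\ge1$. The order of $p$ modulo $p^\tau+1$ divides $2\tau$ and exceeds $\tau$, so it equals $2\tau$. Therefore $\tau=t$. $\blacksquare$

If $F$ is plateaued, the nonzero number $|W_\chi|$ is the amplitude of the corresponding component. So $(v-1)/e$ components have amplitude $p^{n/2+t}$ and the others are bent, which is the conclusion of [5, Theorem 5.2].
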